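\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage{geometry}
\usepackage{enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Problem}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\In}{in}
\DeclareMathOperator{\Out}{out}

\title{The Maximum Size of 2-Weakly Compatible\\ Split Systems Is Quadratic}
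\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the order of magnitude of the largest 2-weakly compatible split system on $n$ taxa. Wu and Gr\"unewald proved the upper bound $O(n^{5/2})$, and Wu recently lowered it to
\[
n^2\exp\bigl(O((\log\log n)^2)\bigr).
\]
We show that the answer is $\Theta(n^2)$, which also confirms a conjecture of Wu and Gr\"unewald. More generally, for every fixed $k\ge2$, the maximum size of a $k$-weakly compatible split system on $n$ taxa is $\Theta(n^k)$.
\end{abstract}

\section{Introduction}

Tur\'an's theorem~\cite{Turan} on graphs without a large clique is the model for many questions about the size of a structure in which a fixed pattern does not occur. For families of subsets of an $n$-element set, the natural patterns are traces on a bounded number of elements, known as forbidden configurations. By the Sauer--Shelah theorem~\cite{Sauer,Shelah}, excluding any one configuration leaves only polynomially many sets, but the exact order of growth is often hard to find; see the survey~\cite{AnsteeSali}.

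This paper treats such a question for split systems, that is, for collections of bipartitions. A split system is \emph{2-weakly compatible} if no four of its splits restrict, on some six elements, to
\[
\{123|456,\ 124|356,\ 125|346,\ 126|345\}.
\]
This is the case $k=2$ of \emph{$k$-weak compatibility}~\cite{WG}, whose definition we recall in Section~\ref{sec:prelim}. Let $M_k(n)$ be the maximum size of a $k$-weakly compatible split system on $n$ elements.

Circular split systems show that $M_2(n)\ge\binom n2$. The first upper bound, $3\binom n4+\binom n2$, is due to Yang, Gr\"unewald and Wan~\cite{YGW}. Wu and Gr\"unewald~\cite{WG} proved $M_2(n)=O(n^{5/2})$ by discharging in a digraph attached to the split system, and they made a conjecture about this digraph that would give $O(n^2\log n)$. The best bound so far is that of Wu~\cite{Wu}, who obtained
\[
M_2(n)\le n^2\exp\bigl(O((\log\log n)^2)\bigr)
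\]
by covering the system with balls, and who left open whether $M_2(n)=O(n^2)$. We answer this question and find the order of $M_k(n)$ for all larger $k$ as well.

\begin{theorem}\label{thm:main}
For every fixed $k\ge2$, we have $M_k(n)=\Theta(n^k)$. In particular, the maximum size of a 2-weakly compatible split system on $n$ elements is $\Theta(n^2)$.
\end{theorem}

The proof starts from a localization observed by Wu~\cite{Wu} for $k=2$: the parts of size about $s$ that contain $k$ given elements all lie in one set of size $O(s)$. We call such a family of parts a cluster. A structure theorem of Atminas~\cite{Atminas} allows us to represent a cluster by lattice points in bounded dimension, and the contraction method of Marcus and Tardos~\cite{MarcusTardos} then shows that it has $O(s^k)$ members. Summing over $s=1,2,4,\ldots$ would give $O(n^k\log n)$. To remove the logarithm, we bound the size of a cluster in terms of the number of $k$-sets that it shatters locally (Section~\ref{sec:lattice}). We then show that, on average, a $k$-set is locally shattered for only boundedly many values of $s$ (Section~\ref{sec:scales}).

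\subsection{Background from phylogenetics}

Removing an edge from a phylogenetic tree divides the taxa at its leaves into two groups, and the tree can be recovered from the splits obtained in this way~\cite{Buneman}. Data with conflicting signals call for split systems that do not come from a tree. The split decomposition of Bandelt and Dress~\cite{BandeltDress} recovers weakly compatible systems from distances between pairs of taxa. The largest such systems have $\binom n2$ nonempty splits, one for each distance. Weak compatibility is the case $k=1$ of our setting, so the assumption $k\ge2$ in Theorem~\ref{thm:main} is necessary.

Quartet-Net~\cite{YGW} uses weights on quartets of taxa, and the systems that it recovers are the 2-weakly compatible ones. Its input consists of $\Theta(n^4)$ numbers. By Theorem~\ref{thm:main}, the largest systems in this class nevertheless exceed the largest weakly compatible systems by only a constant factor.

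\subsection{Notation and terminology}

We write $\#A$ for the cardinality of $A$. A \emph{transversal} of disjoint sets $V_1,\ldots,V_k$ is a $k$-set with one element in each $V_i$. A family $\cC$ of sets \emph{shatters} $K$ if every subset of $K$ has the form $A\cap K$ with $A\in\cC$. Floors of vectors are taken coordinatewise. The integer $k\ge2$ is fixed throughout, and implied constants depend only on $k$.

\section{Preliminaries}\label{sec:prelim}

Let $X$ be a set with $\#X=n$. A \emph{split} of $X$ is an unordered pair $A|B$ of complementary subsets, called its \emph{parts}; one part may be empty. Its \emph{size} is $\min\{\#A,\#B\}$. Following~\cite{WG}, a set $\cS$ of splits of $X$ is \emph{$k$-weakly compatible} if there are no disjoint sets $P,Q\subseteq X$ with $\#P=k$ and $\#Q=k+2$ such that, for every $x\in Q$, some split of $\cS$ restricts to $P\cup\{x\}\,|\,Q\setminus\{x\}$ on $P\cup Q$.

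From now on, $\cS$ is a $k$-weakly compatible split system on $X$, and $\cF$ is the family of all parts of its splits. Thus $\cF$ is closed under complementation. Call sets $A_1,\ldots,A_h$ \emph{independent} if each of them has an element that lies in none of the others. The hypothesis on $\cS$ says that
\begin{equation}\label{eq:forbidden}
\text{any $k+2$ independent members of $\cF$ have fewer than $k$ common elements.}
\end{equation}

A \emph{scale} is one of the numbers $1,2,4,\ldots$. For a scale $s$ and a $k$-set $P\subseteq X$, put
\begin{align*}
\cF_s&:=\{A\in\cF: s\le\#A<2s,\ \#A\le n/2\},\\
\cF_s(P)&:=\{A\in\cF_s:P\subseteq A\}.
\end{align*}
We call $\cF_s(P)$ a \emph{cluster} and denote the union of its members by $U_s(P)$. For $k=2$, the following observation and its proof are in~\cite[Lemma~3]{Wu}.

\begin{proposition}\label{prop:local}
For every scale $s$ and every $k$-set $P$, we have $\#U_s(P)\le2(k+1)s$.
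\end{proposition}

\begin{proof}
A minimal subfamily of $\cF_s(P)$ with union $U_s(P)$ is independent. By~\eqref{eq:forbidden}, it has at most $k+1$ members.
\end{proof}

A nonempty family $\cC\subseteq\cF$ divides $X$ into its \emph{inside}, its \emph{outside} and its \emph{window}:
\[
\In(\cC):=\bigcap_{A\in\cC}A,\qquad
\Out(\cC):=X\setminus\bigcup_{A\in\cC}A,\qquad
W(\cC):=X\setminus(\In(\cC)\cup\Out(\cC)).
\]
The inside and the outside are the two \emph{sides} of $\cC$. To \emph{complement} $\cC$ is to replace each member by its complement in $X$. The result is again a subfamily of $\cF$. It has the same window and shatters the same sets, and its sides are interchanged. Every set shattered by $\cC$ lies in $W(\cC)$.

We mostly use~\eqref{eq:forbidden} in the following form, instances of which occur in the case analysis of~\cite{WG}.

\begin{proposition}\label{prop:two}
Let $\cC,\cD\subseteq\cF$ shatter $K$ and $L$, respectively, where $\#K+\#L\ge k+2$. Suppose that $L$ lies in one side of $\cC$ and that $K$ lies in one side of $\cD$. Then the other side of $\cC$ and the other side of $\cD$ have fewer than $k$ common elements.
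\end{proposition}

\begin{proof}
Complementing $\cC$ or $\cD$ if necessary, we may assume that $L\subseteq\Out(\cC)$ and $K\subseteq\Out(\cD)$. Since $K\subseteq W(\cC)$, the sets $K$ and $L$ are disjoint. For each $x\in K\cup L$, there is a set $A_x$ with $A_x\cap(K\cup L)=\{x\}$, taken from $\cC$ if $x\in K$ and from $\cD$ if $x\in L$. These sets are independent and all contain $\In(\cC)\cap\In(\cD)$, so~\eqref{eq:forbidden} applies.
\end{proof}

Let $K$ be a $k$-set. A \emph{$w$-cube on $K$} is a family $\cC\subseteq\cF$ that shatters $K$ and satisfies $\#W(\cC)\le w$. For $\cG\subseteq\cF$, let
\[
\cK_w(\cG):=\Bigl\{K\in\tbinom Xk:\text{some subfamily of $\cG$ is a $w$-cube on $K$}\Bigr\}.
\]
A member of $\cF_s$ and its complement both have at least $s$ elements. Hence
\begin{equation}\label{eq:sides}
\text{each side of a $w$-cube contained in $\cF_s$ has at least $s-w$ elements.}
\end{equation}

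The proof of Theorem~\ref{thm:main} uses three results from the literature. In a bipartite graph, distinct vertices $a_1,\ldots,a_h$ of one class and $b_1,\ldots,b_h$ of the other form an \emph{induced matching} of size $h$ if $a_ib_j$ is an edge exactly when $i=j$. They form an \emph{induced co-matching} if $a_ib_j$ is an edge exactly when $i\ne j$.

\begin{known}[Atminas {\cite[Theorem~2.1]{Atminas}}]\label{known:atminas}
For all $h,h'$ there is an integer $d$ with the following property. If a bipartite graph has no induced matching of size $h$ and no induced co-matching of size $h'$, then each of its two vertex classes can be partitioned into at most $d$ sets so that, between any two of these sets, there is no induced matching of size $2$.
\end{known}

\begin{known}[Erd\H{o}s \cite{Erdos}]\label{known:erdos}
For all $k,m\ge2$ there are $c>0$ and $0<\eps\le1$ such that every $k$-uniform hypergraph with $N$ vertices and more than $cN^{k-\eps}$ edges has disjoint $m$-sets of vertices $V_1,\ldots,V_k$ all of whose transversals are edges.
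\end{known}

\begin{known}[Product Ramsey theorem; see \cite{GRS}]\label{known:ramsey}
For all $k,t,m'$ there is an integer $m$ such that, if $V_1,\ldots,V_k$ are $m$-sets and $\binom{V_1}3\times\cdots\times\binom{V_k}3$ is coloured with $t$ colours, then there are $m'$-sets $V_i'\subseteq V_i$ for which $\binom{V_1'}3\times\cdots\times\binom{V_k'}3$ is monochromatic.
\end{known}

\section{Lattice points representing a cluster}\label{sec:lattice}

In this section we show that a large cluster contains cubes with small windows on many different $k$-sets. Sums indexed by $w$ run over $w=1,2,4,\ldots$.

\begin{theorem}\label{thm:cluster}
There is a constant $c=c(k)$ such that, if $n\ge4k$, then every cluster satisfies
\[
\#\cF_s(P)\le c\,s^{k-1/2}+c\sum_w w^{-1/2}\,\#\cK_w(\cF_s(P)).
\]
\end{theorem}

We need two lemmas. The first provides coordinates.

\begin{lemma}\label{lem:coordinates}
There is an integer $d=d(k)$ such that, if $n\ge 4k$, then every cluster $\cF_s(P)$ is the union of at most $d$ families $\cG$, each with the following property: $U_s(P)$ can be partitioned into linearly ordered sets $U_1,\ldots,U_d$, possibly empty, so that $A\cap U_i$ is an initial segment of $U_i$ for all $A\in\cG$ and all $i$.
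\end{lemma}

\begin{proof}
Consider the incidence graph between $\cF_s(P)$ and $U_s(P)$. An induced matching of size $k+2$ would give $k+2$ independent sets containing $P$, contrary to~\eqref{eq:forbidden}.

Suppose that there is an induced co-matching of size $4^k(k+2)$. The complements in $X$ of the sets involved are independent members of $\cF$, each with at least $n/2$ elements. The proportion of the $k$-subsets of $X$ that lie in any one of them is at least $((n/2-k)/n)^k\ge4^{-k}$. Some $k$-set therefore lies in $k+2$ of them, again contrary to~\eqref{eq:forbidden}.

Theorem~\ref{known:atminas} now partitions $\cF_s(P)$ into at most $d$ families and $U_s(P)$ into sets $U_1,\ldots,U_d$. If $\cG$ is one of these families, then the traces of its members on $U_i$ form a chain, since two incomparable traces give an induced matching of size $2$. We order $U_i$, depending on $\cG$, so that the sets of this chain are initial segments.
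\end{proof}

An \emph{$r$-grid} in $\mathbb Z^d$ consists of an $r$-set $R\subseteq\{1,\ldots,d\}$ and integer \emph{thresholds} $\alpha_i<\beta_i$ for $i\in R$. Each of its $3^r$ \emph{cells} is the set of points $p\in\mathbb Z^d$ obtained by imposing, for every $i\in R$, one of the conditions
\begin{equation}\label{eq:ranges}
p_i<\alpha_i,\qquad \alpha_i<p_i<\beta_i,\qquad \beta_i<p_i.
\end{equation}
A set $T\subseteq\mathbb Z^d$ \emph{fills} the grid if it meets every cell.

Given an integer $b\ge2$, let $T/b:=\{\lfloor p/b\rfloor:p\in T\}$. For $q\in T/b$, the \emph{block of $T$ over $q$} is $\{p\in T:\lfloor p/b\rfloor=q\}$. If this block fills a grid, then
\begin{equation}\label{eq:thresholds}
bq_i<\alpha_i<\beta_i<b(q_i+1)\qquad\text{for all }i\in R.
\end{equation}

The case $r=d$ of the next lemma is essentially the theorem of Klazar and Marcus~\cite{KlazarMarcus}. We prove the general case by their method, which goes back to Marcus and Tardos~\cite{MarcusTardos}.

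\begin{lemma}\label{lem:grid}
Fix $d$. For every $r\ge1$ there is a constant $\gamma_r\ge1$, depending only on $r$ and $d$, such that every $T\subseteq\{0,\ldots,N-1\}^d$ that fills no $r$-grid satisfies $\#T\le\gamma_rN^{r-1}$.
\end{lemma}

\begin{proof}
If some coordinate takes five values on $T$, then the second and fourth of these values are the thresholds of a $1$-grid filled by $T$. Hence we may take $\gamma_1=4^d$.

Assume that $\gamma_r$ exists, and fix an integer $b\ge2\gamma_r$. Let $g(j)$ be the largest size of a subset of $\{0,\ldots,b^j-1\}^d$ that fills no $(r+1)$-grid, and let $T$ be such a subset, with $j\ge1$. If $T/b$ fills a grid, then $T$ fills the grid obtained by multiplying all thresholds by $b$. Thus $T$ has at most $g(j-1)$ blocks. By induction, a block that fills no $r$-grid has at most $\gamma_rb^{r-1}\le b^r/2$ points.

By~\eqref{eq:thresholds}, at most $2^db^{(j+1)r}$ different $r$-grids are filled by blocks of $T$. We claim that each is filled by at most $4^d$ blocks. Otherwise, it is filled by blocks over points $q^1,\ldots,q^5$ with $q^1_i<\cdots<q^5_i$ for some coordinate $i$, and $i\notin R$ by~\eqref{eq:thresholds}. Add $i$ to $R$, with thresholds $bq^2_i$ and $bq^4_i$. The blocks over $q^1,q^3,q^5$ together fill the resulting $(r+1)$-grid, a contradiction.

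Since no block has more than $b^d$ points, we obtain
\[
g(j)\le\tfrac12b^rg(j-1)+8^db^{d+r}\,b^{jr}.
\]
As $g(0)=1$, it follows that $g(j)\le2\cdot8^db^{d+r}\,b^{jr}$ for all $j$. Rounding $N$ up to a power of $b$ gives $\gamma_{r+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cluster}]
It suffices to prove the stated bound for the size of each family $\cG$ from Lemma~\ref{lem:coordinates}. By adding empty sets $U_i$, we may assume that $d$ is a power of $2$. List $U_i$ in order as $u_{i,1},u_{i,2},\ldots$, and represent $A\in\cG$ by the point $p(A)\in\mathbb Z^d$ with $p_i(A)=\#(A\cap U_i)$. Then $u_{i,t}\in A$ if and only if $t\le p_i(A)$. In particular, $p$ is injective.

Let $b$ be the least power of $2$ with $b\ge\max\{k,\gamma_k^2\}$, and put
\[
T_j:=\{\lfloor p(A)/b^j\rfloor:A\in\cG\},
\]
so that $T_{j+1}=T_j/b$. Let $e_j$ be the number of blocks of $T_j$ that fill some $k$-grid. By Lemma~\ref{lem:grid}, every other block has at most $\gamma_kb^{k-1}\le b^{k-1/2}$ points. Hence
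\[
\#T_j\le b^{k-1/2}\,\#T_{j+1}+b^de_j.
\]
Let $J$ be the least integer with $b^J>2(k+1)s$. Then $b^J=O(s)$, and $\#T_J\le1$ by Proposition~\ref{prop:local}. Iterating the last inequality gives
\begin{equation}\label{eq:iterate}
\#\cG=\#T_0\le b^{J(k-1/2)}+b^d\sum_{j=0}^{J-1}b^{-j/2}\,b^{jk}e_j.
\end{equation}
Set $w_j:=db^{j+1}$. These are distinct powers of $2$, and $b^{-j/2}=O(w_j^{-1/2})$. The theorem therefore follows from~\eqref{eq:iterate} once we show that
\begin{equation}\label{eq:charge}
b^{jk}e_j\le2^db^k\,\#\cK_{w_j}(\cG).
\end{equation}

Fix $j$. The block of $T_j$ over $q$ represents the family
\[
\cG_q:=\{A\in\cG:\lfloor p(A)/b^{j+1}\rfloor=q\}.
\]
The window of $\cG_q$ has at most $b^{j+1}$ elements in each $U_i$, so $\#W(\cG_q)\le w_j$. For an integer $\alpha\ge0$, let
\[
U_i(\alpha):=\{u_{i,t}:\alpha b^j<t\le(\alpha+1)b^j\}.
\]
If $A\in\cG$ and $\lfloor p_i(A)/b^j\rfloor>\alpha$, then $U_i(\alpha)$ has $b^j$ elements and lies in $A$. If $\lfloor p_i(A)/b^j\rfloor<\alpha$, then it is disjoint from $A$.

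Consequently, if the block over $q$ fills a $k$-grid with thresholds $\alpha_i<\beta_i$, $i\in R$, then $\cG_q$ is a $w_j$-cube on each of the $b^{jk}$ transversals of the sets $U_i(\alpha_i)$, $i\in R$. Such a transversal determines $R$ and the $\alpha_i$, and by~\eqref{eq:thresholds} it leaves at most $b^k$ possibilities for the $\beta_i$. To prove~\eqref{eq:charge}, it remains to show that no $k$-grid is filled by more than $2^d$ blocks of $T_j$.

Suppose that the blocks over $q$ and $q'$ fill the same $k$-grid. Choose a transversal $K$ of the sets $U_i(\alpha_i)$ and a transversal $L$ of the sets $U_i(\beta_i)$, where $i\in R$, and put
\[
\cC:=\{A\in\cG_q:A\cap L=\emptyset\},\qquad
\cD:=\{A\in\cG_{q'}:K\subseteq A\}.
\]
The cells that use only the first two conditions in~\eqref{eq:ranges} show that $\cC$ shatters $K$. Those that use only the last two show that $\cD$ shatters $L$. Since $2k\ge k+2$, Proposition~\ref{prop:two} gives $\#(\In(\cC)\cap\Out(\cD))<k$. If $q_i\ge q'_i+2$ for some $i$, however, then this intersection contains all $u_{i,t}$ with
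\[
(q'_i+1)b^{j+1}\le t\le q_ib^{j+1},
\]
and there are more than $b\ge k$ of these. Thus $q_i\le q_i'+1$ and, by symmetry, $|q_i-q_i'|\le1$ for all $i$. So at most $2^d$ blocks fill the grid, which proves~\eqref{eq:charge}.
\end{proof}

\section{Cubes at different scales}\label{sec:scales}

For each scale $s$, trivially $\#\cK_w(\cF_s)\le\binom nk$. The result of this section is that, for fixed $w$, a bound of the same order holds for all scales together.

\begin{theorem}\label{thm:scales}
There is a constant $c=c(k)$ such that, for every integer $w\ge1$,
\[
\sum_s\#\cK_w(\cF_s)\le c\,n^k\log(2w),
\]
where $s$ runs over all scales.
\end{theorem}

There are no $w$-cubes with $w<k$, so we fix $w\ge k$. Let $\lambda=2^\ell$ be the least power of $2$ with $\lambda\ge3k+3$. Define $\cL_s$ to be the set of all $K\in\cK_w(\cF_s)$ for which there are scales $s',s''$ with
\begin{equation}\label{eq:three-scales}
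s'\ge\lambda s,\qquad s''\ge\lambda s',\qquad K\in\cK_w(\cF_{s'})\cap\cK_w(\cF_{s''}).
\end{equation}
We shall show that $\cL_s$ is small when $s$ is large compared with $w$.

For the following three lemmas, fix a scale $s\ge2w$ and a $k$-set $P$, and put
\[
U:=U_s(P),\qquad \cH:=\cL_s\cap\cK_w(\cF_s(P)).
\]
Then $\cH$ is a $k$-uniform hypergraph on $U$. For each $K\in\cH$, choose $s',s''$ as in~\eqref{eq:three-scales}, possibly depending on $K$, and choose three $w$-cubes on $K$,
\[
\cC_K\subseteq\cF_s(P),\qquad \cD_K\subseteq\cF_{s'},\qquad \cE_K\subseteq\cF_{s''}.
\]
Let $W_K$ be the union of their windows, so that $K\subseteq W_K$ and $\#W_K\le3w$. By the definition of a cluster,
\begin{equation}\label{eq:small-cube}
P\subseteq\In(\cC_K),\qquad X\setminus U\subseteq\Out(\cC_K).
\end{equation}

\begin{lemma}\label{lem:large-cubes}
Let $K\in\cH$.
\begin{enumerate}[label=(\roman*)]
\item Each side of $\cD_K$ and each side of $\cE_K$ contains at least $k$ elements of $X\setminus U$.
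\item One side of $\cD_K$ shares an element of $X\setminus U$ with each of the two sides of $\cE_K$.
\end{enumerate}
Both statements remain true if $\cD_K$, $\cE_K$ or both are complemented.
\end{lemma}

\begin{proof}
By~\eqref{eq:sides} and Proposition~\ref{prop:local}, each of the four sides has at least
\[
s'-w-\#U\ge(3k+3)s-s-2(k+1)s\ge k
\]
elements in $X\setminus U$. This proves (i). At most $2s'+w$ elements of $X$ are not in $\Out(\cD_K)$. Hence each side of $\cE_K$ has at least
\[
(s''-w)-(2s'+w)-\#U\ge s''-2s'-(2k+3)s>0
\]
elements in $\Out(\cD_K)\setminus U$, which proves (ii). Complementing only interchanges the sides.
\end{proof}

\begin{lemma}\label{lem:no-box}
There is an integer $m=m(k)$ for which there are no disjoint $m$-sets $V_1,\ldots,V_k\subseteq U$ such that every transversal $K$ belongs to $\cH$ and satisfies
\[
W_K\cap(V_1\cup\cdots\cup V_k)=K.
\]
\end{lemma}

\begin{proof}
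Suppose that such sets exist, and order each $V_i$ arbitrarily. Relative to a transversal $K$, call $v\in V_i\setminus K$ \emph{lower} or \emph{upper} according as it precedes or follows the element of $K\cap V_i$. By hypothesis, $v$ lies in a side of each of $\cC_K,\cD_K,\cE_K$.

Given a triple in every $V_i$, let $K$ consist of the $k$ middle elements. For each of the other $2k$ elements and each of $\cC_K,\cD_K,\cE_K$, record whether the element is inside or outside. This is a colouring with at most $2^{6k}$ colours. If $m$ is large enough in terms of $k$, Theorem~\ref{known:ramsey} gives subsets of size $2k+3$ on which the colour is constant. Delete the first and last element of each subset, and call the remaining sets $V_1,\ldots,V_k$ again. The deleted elements can be used to complete triples, so we now have $\#V_i=2k+1$ and the following homogeneity:
\begin{quote}
For each $\cB\in\{\cC,\cD,\cE\}$ and each $i$, whether $v\in V_i\setminus K$ is inside or outside $\cB_K$ depends only on whether $v$ is lower or upper, and not otherwise on $v$ or on the transversal $K$.
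\end{quote}
Homogeneity is preserved if we reverse the order of some $V_i$, or if we complement $\cB_K$ for all $K$ simultaneously.

Say that $\cB$ \emph{switches} on $V_i$ if the lower and the upper elements of $V_i$ lie on opposite sides. Let $K_1,\ldots,K_{k+2}$ be distinct transversals that differ only in $V_i$. If both the lower and the upper elements of $V_i$ are outside, then sets $A_t\in\cB_{K_t}$ with $K_t\subseteq A_t$ are independent. From~\eqref{eq:forbidden} and complementation, we obtain:
\begin{itemize}
\item[$(*)$] If the lower and the upper elements of $V_i$ are all outside (respectively, all inside), then the insides (respectively, the outsides) of $\cB_{K_1},\ldots,\cB_{K_{k+2}}$ have fewer than $k$ common elements.
\end{itemize}

By Lemma~\ref{lem:large-cubes}(i), we have $\#(X\setminus U)\ge k$. Hence~\eqref{eq:small-cube} and $(*)$ show that $\cC$ switches on every $V_i$. After reversing some of the orders, we may assume that
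\begin{equation}\label{eq:orientation}
\text{lower elements are inside $\cC_K$ and upper elements are outside $\cC_K$.}
\end{equation}

Let $\cB\in\{\cD,\cE\}$, let $K$ be the transversal of first elements, and let $L$ be the transversal of last elements. Then $K\subseteq\In(\cC_L)$ by~\eqref{eq:orientation}. Suppose that two elements of $L$ lie on the same side of $\cB_K$. We apply Proposition~\ref{prop:two} to $\cB_K$, which shatters $K$, and to $\cC_L$, which shatters these two elements. It shows that the other side of $\cB_K$ has fewer than $k$ elements in $\Out(\cC_L)\supseteq X\setminus U$, contrary to Lemma~\ref{lem:large-cubes}(i). Thus no two elements of $L$ lie on the same side of $\cB_K$. If $k\ge3$, this is impossible, and the proof is complete.

Now let $k=2$, and write $V_1=\{x_1<\cdots<x_5\}$ and $V_2=\{y_1<\cdots<y_5\}$. We have just seen that, for $\cB\in\{\cD,\cE\}$, the upper elements of $V_1$ and those of $V_2$ lie on opposite sides. Complementing all $\cD_K$ or all $\cE_K$ where necessary, we may assume in both cases that the upper elements of $V_1$ are outside and those of $V_2$ are inside. The insides of the cubes $\cB_{\{x_t,y_3\}}$ then all contain $y_4$ and $y_5$, so $\cB$ switches on $V_1$ by $(*)$. The outsides of the cubes $\cB_{\{x_3,y_t\}}$ all contain $x_4$ and $x_5$, so $\cB$ also switches on $V_2$. Hence, for both $\cD$ and $\cE$, the lower elements of $V_1$ are inside and the lower elements of $V_2$ are outside.

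Finally, take $K=\{x_3,y_3\}$ and $L=\{x_2,y_4\}$. By Lemma~\ref{lem:large-cubes}(ii), some $z\in X\setminus U$ is inside one of $\cD_K,\cE_K$ and outside the other. The family $\cA:=\cD_K\cup\cE_K$ therefore shatters $\{x_3,z\}$, and by the previous paragraph
\[
L\subseteq\In(\cA),\qquad \{y_1,y_2\}\subseteq\Out(\cA).
\]
On the other hand, $\cC_L$ shatters $L$, and~\eqref{eq:small-cube} and~\eqref{eq:orientation} give
\[
\{x_3,z\}\subseteq\Out(\cC_L),\qquad \{y_1,y_2\}\subseteq\In(\cC_L).
\]
This contradicts Proposition~\ref{prop:two}.
\end{proof}

\begin{lemma}\label{lem:sparse}
There is a constant $\eps=\eps(k)\in(0,1]$ such that $\#\cH=O(w^ks^{k-\eps})$.
\end{lemma}

\begin{proof}
Form $Y\subseteq U$ by including each element independently with probability $1/(6w)$, and let $\cH':=\{K\in\cH:W_K\cap Y=K\}$. Each $K\in\cH$ belongs to $\cH'$ with probability at least
\[
(6w)^{-k}\Bigl(1-\frac1{6w}\Bigr)^{3w}\ge\frac12(6w)^{-k}.
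\]
We may thus fix $Y$ so that $\#\cH\le2(6w)^k\,\#\cH'$. Let $m$ be as in Lemma~\ref{lem:no-box}. If all transversals of disjoint $m$-sets $V_1,\ldots,V_k$ belonged to $\cH'$, then these sets would lie in $Y$ and would contradict that lemma. Theorem~\ref{known:erdos} and Proposition~\ref{prop:local} now give $\#\cH'=O(s^{k-\eps})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scales}]
Fix a $k$-set $K$, and list the scales $s$ with $K\in\cK_w(\cF_s)$ as $s_1>s_2>\cdots$. If $t>2\ell$, then $s_{t-\ell}\ge\lambda s_t$ and $s_{t-2\ell}\ge\lambda s_{t-\ell}$, so $K\in\cL_{s_t}$. Hence
\begin{equation}\label{eq:top-scales}
\sum_s\#\cK_w(\cF_s)\le2\ell\binom nk+\sum_s\#\cL_s.
\end{equation}

Let $s\ge2w$ and $K\in\cL_s$. There is a $w$-cube on $K$ in $\cF_s$, and by~\eqref{eq:sides} its inside has at least $s/2\ge k$ elements. For every $k$-subset $P$ of this inside, we have $K\in\cK_w(\cF_s(P))$. There are at least $(s/(2k))^k$ such sets $P$. Summing the bound of Lemma~\ref{lem:sparse} over all $P\in\binom Xk$, we obtain
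\[
\#\cL_s=O(n^kw^ks^{-\eps}).
\]
The scales $s\ge(2w)^{k/\eps}$ therefore contribute $O(n^k)$ in total to the last sum in~\eqref{eq:top-scales}. There are $O(\log(2w))$ smaller scales, and each contributes at most $\binom nk$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

We pass from clusters to the whole system by counting pairs $P\subseteq A$, as in~\cite[Corollary~4]{Wu}.

\begin{lemma}\label{lem:one-scale}
There is a constant $c=c(k)$ such that, if $n\ge4k$ and $s\ge k$ is a scale, then
\[
\#\cF_s\le c\,n^ks^{-1/2}+c\sum_ww^{-1/2}\,\#\cK_w(\cF_s).
\]
\end{lemma}

\begin{proof}
Every member of $\cF_s$ has at least $\binom sk\ge(s/k)^k$ subsets of size $k$. Thus
\begin{equation}\label{eq:double-count}
(s/k)^k\,\#\cF_s\le\sum_{P\in\binom Xk}\#\cF_s(P).
\end{equation}
If $K\in\cK_w(\cF_s(P))$, then $K\in\cK_w(\cF_s)$. Moreover, some member of $\cF_s$ contains $K\cup P$, so $P\subseteq U_s(K)$. Proposition~\ref{prop:local} therefore gives
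\[
\sum_{P\in\binom Xk}\#\cK_w(\cF_s(P))\le(2(k+1)s)^k\,\#\cK_w(\cF_s).
\]
Now apply Theorem~\ref{thm:cluster} to each term on the right of~\eqref{eq:double-count} and divide by $(s/k)^k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Both parts of each split in the forbidden configuration have $k+1$ elements. The system of all splits of size $k$ is therefore $k$-weakly compatible, and $M_k(n)\ge\binom nk$ for $n>2k$.

For the upper bound, we may assume that $n\ge4k$. Every split other than $\emptyset|X$ has a part in some $\cF_s$, so $\#\cS\le1+\sum_s\#\cF_s$. There are $O(n^{k-1})$ subsets of $X$ with fewer than $k$ elements. Every other member of $\cF_s$ lies in one of $\binom nk$ clusters, each of which has at most $2^{2(k+1)s}$ members by Proposition~\ref{prop:local}. Hence the scales $s<k$ contribute $O(n^k)$. For the remaining scales, Lemma~\ref{lem:one-scale} and Theorem~\ref{thm:scales} yield
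\begin{align*}
\sum_{s\ge k}\#\cF_s
&\le c\,n^k\sum_ss^{-1/2}+c\sum_ww^{-1/2}\sum_s\#\cK_w(\cF_s)\\
&=O(n^k)\cdot\Bigl(\sum_ss^{-1/2}+\sum_ww^{-1/2}\log(2w)\Bigr).
\end{align*}
Both series converge because $s$ and $w$ run over the powers of $2$. Thus $\#\cS=O(n^k)$.
\end{proof}

\section{Discussion and open problems}

For a split system $\cS$ on $X$ and $r\in X$, Wu and Gr\"unewald consider the digraph $G_r(\cS)$ whose vertices are the parts avoiding $r$, with an edge from $A$ to $B$ whenever $B$ arises from $A$ by adding one element. Theorem~\ref{thm:main} implies their conjecture on this digraph~\cite[Conjecture~1]{WG}. It also gives the packing estimate suggested by Wu~\cite[Section~6]{Wu}. There, the \emph{distance} between splits $A|B$ and $A'|B'$ is $\min\{\#(A\triangle A'),\#(A\triangle B')\}$.

\begin{corollary}
There is an absolute constant $c$ such that every 2-weakly compatible split system $\cS$ on $n$ elements has the following properties.
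\begin{enumerate}[label=(\roman*)]
\item Each digraph $G_r(\cS)=(V,E)$ satisfies $\#E\le2\#V+cn^2$.
\item If $0<\rho\le1$ and any two distinct splits of $\cS$ have distance at least $\rho n$, then $\#\cS\le c\rho^{-2}$.
\end{enumerate}
\end{corollary}

\begin{proof}
By~\eqref{eq:forbidden}, a vertex with at least two elements has out-degree at most $3$, as noted in~\cite[Lemma~1]{WG}. There are at most $n$ other vertices, each of out-degree less than $n$. Hence $\#E\le3\#V+n^2$, and (i) follows from $\#V=O(n^2)$.

For (ii), we use Haussler's packing lemma~\cite{Haussler} in the form given in~\cite[Section~5.3]{Matousek}: if a family of subsets of an $n$-set has at most $Cm^2$ traces on every $m$-set, for all $m\ge1$, and its members have pairwise symmetric differences of size at least $\rho n$, then it has at most $C'\rho^{-2}$ members, where $C'$ depends only on $C$. Restrictions of $\cS$ are 2-weakly compatible, so by Theorem~\ref{thm:main} this applies to a family consisting of one part of each split.
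\end{proof}

Our proof relies on Theorems~\ref{known:atminas}--\ref{known:ramsey} and gives a very large constant, which we have not tried to estimate. For a lower bound on the constant when $k=2$, take the example of~\cite[Section~5]{WG}, in which one extra taxon is added in both possible ways to the splits of a maximum circular system. It has $n^2-O(n)$ splits, of which only $O(n)$ have size $2$. Splits of size $2$ never take part in the forbidden configuration, so all of them can be added, and
\[
M_2(n)\ge\tfrac32n^2-O(n).
\]
The leading constant remains unknown.

\begin{problem}
For fixed $k\ge2$, does $M_k(n)/n^k$ converge as $n\to\infty$? If so, what is the limit for $k=2$?
\end{problem}

\end{document}
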